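\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\let\ge\geqslant
\let\le\leqslant
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Closed forms and exact algebraic degrees for the moments of ``fractal mountains''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop counting function $U(x)$ adds up the loops of the walk formed by the digits of $x\in[-1,1]$, a loop closed at time $t$ having the weight $\la^t$. Kutsenko reduced $\int x^AU(x)^Bdx$ over dyadic intervals to $B$-fold contour integrals, evaluated them for $B=1$ and for the second moment, and later asked for a closed form of the higher moments. We show that, for all $A$, $B$ and all rational limits of integration, the integral is a rational function of $\la$ and of $(A+1)B$ explicit square roots. For the whole interval we give a finite formula. For even $A$ we prove that its algebraic degree is exactly $2^{(A+1)B}$, so the number of square roots cannot be reduced. In every dimension $d\ge2$, by contrast, the integral of any non-constant polynomial of the loop counting function is transcendental in $\la$. The third moment of $U$ is written out as an example.
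\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec1}

Loop counting functions were introduced by Kutsenko \cite{K0,K1} to describe the self-intersections of all trajectories of a random walk by a single fractal graph. Write a point of $[-1,1]$ as $x=\sum_{n\ge0}2^{-n-1}x_n$ with $x_n=\pm1$. Outside a countable set the digits are unique, and they define the walk $S_t=S_t(x)=x_0+\dots+x_{t-1}$, $S_0=0$. For $|\la|<1$, put
\begin{equation}\label{UW}
 U(x)=\sum_{0\le s<t}\la^t\,\one[S_s=S_t],\qquad
 W(x)=U(x)+\frac1{1-\la}=\sum_{0\le s\le t}\la^t\,\one[S_s=S_t].
\end{equation}

The main theorem of \cite{K1} represents $\int x^AU^Bdx$, taken over a dyadic interval, as a $B$-fold contour integral of a rational function. Closed forms are obtained there for $B=1$ and for $\int_{-1}^1U^2dx$. The subsequent paper \cite{K2} computes all moments of the simpler function that counts only the returns to the origin, gives new formulas for $B=1$, and leaves a closed form of $\int_{-1}^1U^Bdx$ as an open problem. We are not aware of any evaluation with $B\ge3$, or with $B=2$ and a non-trivial weight $x^A$. Here we treat all $A$ and $B$, and then determine how many radicals the answer requires.

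Throughout, $A\ge0$ and $B\ge1$ are integers. Taking principal branches, define
\begin{equation}\label{rc}
 r_{jk}=\sqrt{1-4^{-j}\la^{2k}},\qquad c_{jk}=\frac{2^{-j}\la^k}{1+r_{jk}},\qquad
 \K_{A,B}=\Q(\la)\bigl(r_{jk}:\ 0\le j\le A,\ 1\le k\le B\bigr).
\end{equation}
Note that $|c_{jk}|<1$.

\begin{theorem}\label{T1}
For any rational $-1\le a<b\le1$, the function $\la\mapsto\int_a^bx^AU(x)^Bdx$ belongs to $\K_{A,B}$.
\end{theorem}

So all the contour integrals of \cite{K1} evaluate in non-nested square roots, and the limits need not be dyadic. To write the answer on $[-1,1]$, we need some notation.

A \emph{chord system} of order $B$ consists of an integer $p\ge1$ and an ordered list of integer pairs $0\le\alpha_i<\beta_i\le p$, $i=1,\dots,B$, such that each of the points $0,\dots,p$ belongs to at least one pair. Thus $p<2B$. For $1\le e\le p$, the \emph{edge} $e$ joins the points $e-1$ and $e$. Its \emph{level} is $k_e=\#\{i:\beta_i\ge e\}$, so that
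$$
 B=k_1\ge k_2\ge\dots\ge k_p\ge1.
$$
A \emph{diagram} is a chord system together with \emph{heights} $h_0,\dots,h_p$ such that $h_{\alpha_i}=h_{\beta_i}$ for all $i$ and the set of heights is $\{0,\dots,q\}$ for some $q\ge0$. For $1\le l\le q$, the \emph{cut} $C_l$ is the non-empty set of edges having one end of height $<l$ and the other of height $\ge l$.

Define polynomials $\psi_n,\chi_n\in\Q[\tau]$ by
\begin{equation}\label{Psi}
 \Psi(\xi)=\prod_{\nu\ge1}\Bigl(\cosh\frac{\xi}{2^\nu}+\tau\sinh\frac{\xi}{2^\nu}\Bigr)=\sum_{n\ge0}\psi_n(\tau)\xi^n,\qquad
 \frac1{\Psi(\xi)}=\sum_{n\ge0}\chi_n(\tau)\xi^n.
\end{equation}
They are computed recursively from $\Psi(2\xi)=(\cosh\xi+\tau\sinh\xi)\Psi(\xi)$.

\begin{theorem}\label{T2}
We have
\begin{multline}\label{main}
 \int_{-1}^1x^AW(x)^Bdx=\sum(-1)^{p-1}\frac{2\,A!}{(m_p+1)!}\cdot
 \frac{\psi_{A-j_0}(0)\chi_{j_0-m_0}(0)}{1-2^{-j_0}\la^B}\\
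 \times\prod_{e=1}^p\varepsilon_e\frac{\psi_{m_{e-1}-j_e}(r_{j_ek_e})\,\chi_{j_e-m_e}(r_{j_ek_e})}{r_{j_ek_e}}
 \prod_{l=1}^q\frac{\gamma_l}{1-\gamma_l}.
\end{multline}
The sum is finite. It runs over the diagrams of order $B$ and the integers
$$
 A\ge j_0\ge m_0\ge j_1\ge m_1\ge\dots\ge j_p\ge m_p\ge0,\qquad m_p\ \text{even}.
$$
Here $\gamma_l=\prod_{e\in C_l}c_{j_ek_e}$, and $\varepsilon_e=1$ if $m_{e-1}-m_e$ is even, while $\varepsilon_e=\operatorname{sign}(h_e-h_{e-1})\in\{0,\pm1\}$ otherwise. In particular, for $A=0$,
\begin{equation}\label{main0}
 \int_0^1W(x)^Bdx=\frac1{1-\la^B}\sum_{\rm diagrams}\frac{(-1)^{p-1}}{r_{0k_1}\cdots r_{0k_p}}\prod_{l=1}^q\frac{\gamma_l}{1-\gamma_l}.
\end{equation}
\end{theorem}

The moments of $U$ follow from \eqref{UW} and the binomial theorem. The sum \eqref{main} contains many cancellations, so one may ask whether fewer radicals would suffice. They would not. (Since $U$ is even, the integral vanishes for odd $A$.)

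\begin{theorem}\label{T3}
Let $A$ be even. Then the single function $\int_{-1}^1x^AU(x)^Bdx$ generates $\K_{A,B}$ over $\Q(\la)$, and its degree over $\Q(\la)$ is exactly $2^{(A+1)B}$. In particular, every expression for it built from rational functions and square roots, nested or not, contains at least $(A+1)B$ square roots.
\end{theorem}

Motivated by self-avoiding walks, Kutsenko \cite[Section 4]{K1} also proposed to find explicit integrals of polynomials of the multivariate function
$$
 U_d(x^1,\dots,x^d)=\sum_{0\le s<t}\la^t\prod_{\nu=1}^d\one[S_s(x^\nu)=S_t(x^\nu)].
$$
Our last result shows that such formulas are never algebraic.

\begin{theorem}\label{T4}
Let $d\ge2$ and let $P$ be a non-constant polynomial with complex coefficients. Then $\int_{[-1,1]^d}P(U_d)\,dx^1\cdots dx^d$ is transcendental over $\CC(\la)$.
\end{theorem}

For linear $P$ this is the known transcendence of $\sum_n\binom{2n}n^dz^n$, see \cite{F,WS}. Our proof does not use that result.

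Several of our tools are borrowed. Ordering the times in a moment and summing them into Green functions goes back to Kac \cite{Kac}. H\"of \cite{H} used a graph expansion, followed in dimension one by a summation over the gaps between the visited points, for the multiple point range of closed walks. The operator $T(z)$ below is taken from \cite{K1}, and at $z=1$ its diagonalization is the one by Bernoulli polynomials in \cite{K2}. The main new step is the analysis of all branches of \eqref{main} at $\la=\infty$, far outside the domain of the series \eqref{UW}, where only diagrams with one or two loops contribute to the relevant leading terms.

Section \ref{sec2} contains the proofs. In Section \ref{sec3} we recover the second moment and compute the third one. Section \ref{sec4} lists the questions that remain open.

\section{Proof of Theorems \ref{T1}--\ref{T4}}\label{sec2}

In the first three subsections we take $0<\la<1$, so that all series converge absolutely. The resulting identities extend to $|\la|<1$ by analytic continuation.

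\subsection{Two lemmas}

On polynomials of degree at most $A$, consider the operator
$$
 (T(z)f)(x)=\frac z2f\Bigl(\frac{x+1}2\Bigr)+\frac1{2z}f\Bigl(\frac{x-1}2\Bigr).
$$
Under the measure $dx/2$ the digits are independent symmetric signs. Averaging over them one at a time, we get, for $0\le n_0\le\dots\le n_p$,
\begin{equation}\label{markov}
 \int_{-1}^1f(x)\prod_{e=1}^pz_e^{S_{n_e}-S_{n_{e-1}}}dx=\int_{-1}^1T(z_p)^{n_p-n_{p-1}}\cdots T(z_1)^{n_1-n_0}T(1)^{n_0}f\,dx.
\end{equation}
For $y\in\Z$, let $G_k(y)$ be the coefficient of $z^y$ in $\sum_{n\ge0}\la^{kn}T(z)^n=(1-\la^kT(z))^{-1}$, $|z|=1$. Define operators $\Pi_j(\tau)$, $0\le j\le A$, by $\Pi_j(\tau)x^n=0$ for $n<j$ and
\begin{equation}\label{Pi}
 \Pi_j(\tau)x^n=\sum_{m=0}^j\frac{n!}{m!}\,\psi_{n-j}(\tau)\chi_{j-m}(\tau)\,x^m,\qquad n\ge j.
\end{equation}

\begin{lemma}\label{L1}
The polynomials $\psi_n$ and $\chi_n$ have degree exactly $n$ and the same parity as $n$. Moreover,
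\begin{equation}\label{green}
 (1-\la^kT(1))^{-1}=\sum_{j=0}^A\frac{\Pi_j(0)}{1-2^{-j}\la^k},\qquad
 G_k(y)=\sum_{j=0}^A\frac{c_{jk}^{|y|}}{r_{jk}}\,\Pi_j(\pm r_{jk})\quad\text{for }\pm y\ge0.
\end{equation}
For $y=0$ both signs are valid.
\end{lemma}

\begin{proof}
The function $\Psi$ is invariant under $(\xi,\tau)\mapsto(-\xi,-\tau)$, which gives the parity. The degrees are at most $n$. The coefficients of $\tau^n$ in $\psi_n$ and $\chi_n$ are the coefficients of $\xi^n$ in $\prod_\nu(1+2^{-\nu}\xi)$ and in its reciprocal. The first is positive, and the second is $(-1)^n$ times a positive number.

Let $\partial=d/dx$, $(\Delta f)(x)=f(x/2)$ and $\tau=(z-z^{-1})/(z+z^{-1})$. Since $\Delta\Psi(\partial)=\Psi(2\partial)\Delta$, we have
$$
 T(z)=\frac{z+z^{-1}}2(\cosh\partial+\tau\sinh\partial)\Delta=\frac{z+z^{-1}}2\,\Psi(\partial)^{-1}\Delta\Psi(\partial).
$$
If $E_j$ is the coordinate projection onto $x^j$, then $\Delta=\sum_j2^{-j}E_j$ and $\Psi(\partial)^{-1}E_j\Psi(\partial)=\Pi_j(\tau)$. Therefore
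\begin{equation}\label{res}
 (1-\la^kT(z))^{-1}=\sum_{j=0}^A\frac{\Pi_j(\tau)}{1-2^{-j-1}\la^k(z+z^{-1})}.
\end{equation}
Putting $z=1$ gives the first formula. The left side of \eqref{res} is regular on $|z|=1$. The right side is $O(z)$ at zero, and its only poles in $|z|<1$ are the simple poles $z=c_{jk}$, where $\tau=-r_{jk}$. For $y\le0$, the residue at $c_{jk}$ of \eqref{res} multiplied by $z^{-y-1}$ equals $c_{jk}^{-y}\Pi_j(-r_{jk})/r_{jk}$. This proves the second formula for $y\le0$. The substitution $z\mapsto z^{-1}$ changes the sign of $\tau$ and gives the case $y\ge0$.
\end{proof}

Given integers $0\le s_i\le t_i$, $i=1,\dots,B$, call a chord system \emph{compatible} with them if $s_i=n_{\alpha_i}$ and $t_i=n_{\beta_i}$ for some (necessarily unique) $n_0\le\dots\le n_p$. The next lemma is a special case of the reciprocity for order polynomials \cite[Chapter 3]{St}.

\begin{lemma}\label{L2}
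The sum of $(-1)^{p-1}$ over all compatible chord systems equals $1$.
\end{lemma}

\begin{proof}
Group the $2B$ symbols $s_i,t_i$ according to their values. A compatible system is an independent choice, for each group, of a surjection onto some set $\{1,\dots,m\}$ that puts $s_i$ strictly before $t_i$ whenever both are in the group. The numbers $m$ add up to $p+1$.

Suppose that a group contains $v$ complete pairs and $u$ other symbols, and let $N_m$ count its surjections. Counting all maps to $\{1,\dots,n\}$ with the same order condition gives the polynomial identity $\sum_mN_m\binom nm=n^u\binom n2^v$. At $n=-1$ it reads $\sum_m(-1)^mN_m=(-1)^u$. Multiply over the groups and note that the sum of all $u$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Expand $W^B$ as a sum over $s_i\le t_i$ and insert the identity of Lemma \ref{L2}. For a fixed chord system we then sum over all $0\le n_0\le\dots\le n_p$, and
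\begin{equation}\label{times}
 t_1+\dots+t_B=Bn_0+\sum_{e=1}^pk_e(n_e-n_{e-1}).
\end{equation}
Prescribe the values $y_e=S_{n_e}-S_{n_0}$. By \eqref{markov},
\begin{equation}\label{pos}
 \int_{-1}^1x^AW^Bdx=\sum_{\substack{\rm chord\\ \rm systems}}(-1)^{p-1}\sum_{\mathbf y}\int_{-1}^1G_{k_p}(y_p-y_{p-1})\cdots G_{k_1}(y_1-y_0)(1-\la^BT(1))^{-1}x^A\,dx,
\end{equation}
where $\mathbf y\in\Z^{p+1}$, $y_0=0$ and $y_{\alpha_i}=y_{\beta_i}$.

Let $h_e$ be the rank of $y_e$ among the $q+1$ distinct entries of $\mathbf y$. The vector $\mathbf y$ is determined by these heights and by the gaps $d_1,\dots,d_q\ge1$ between its consecutive distinct entries, and the gaps are arbitrary. Substitute \eqref{green} into \eqref{pos}, using the half-sum of the two expressions when $y_e=y_{e-1}$. The gaps enter only through
$$
 \prod_{e=1}^pc_{j_ek_e}^{|y_e-y_{e-1}|}=\prod_{l=1}^q\gamma_l^{d_l},
$$
and summing over them gives $\prod_l\gamma_l/(1-\gamma_l)$.

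Finally, expand the product of the operators $\Pi_{j_e}$ by \eqref{Pi}. The parity statement of Lemma \ref{L1} produces the factors $\varepsilon_e$. The factorials telescope to $A!/m_p!$, and $\int_{-1}^1x^{m_p}dx$ is $2/(m_p+1)$ for even $m_p$ and zero otherwise. This is \eqref{main}. \qed

\subsection{Proof of Theorem \ref{T1}}

A subset of $\Z_{\ge0}^n$ is a \emph{Presburger set} if it can be defined by linear inequalities and congruences with integer coefficients, Boolean operations and quantifiers. By \cite{GS,ES}, such a set is a finite disjoint union of sets $v_0+\Z_{\ge0}v_1+\dots+\Z_{\ge0}v_m$, where $v_\nu\in\Z_{\ge0}^n$ and $v_1,\dots,v_m$ are linearly independent. Consequently, if the sum of the monomials $\zeta^v$ over a Presburger set converges for some positive $\zeta_1,\dots,\zeta_n$, then it is a finite sum of terms
\begin{equation}\label{geom}
 \zeta^{v_0}\prod_{\nu=1}^m(1-\zeta^{v_\nu})^{-1},\qquad\text{with all }\zeta^{v_\nu}<1,\ \nu\ge1.
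\end{equation}

It suffices to take $a=-1$. Choose an eventually periodic sequence of digits $b_n$ of $b$, and let $b^{(N)}$ be the number with digits $b_N,b_{N+1},\dots$. Up to a countable set, $[-1,b]$ is the disjoint union, over $N\ge1$ with $b_{N-1}=1$, of the intervals $Z_N$ of numbers whose digits begin with $b_0,\dots,b_{N-2},-1$. On $Z_N$,
$$
 x=b+2^{-N}(x'-2-b^{(N)}),\qquad S_t(x)=S_t(b)-2\cdot\one[t=N]\quad(t\le N),
$$
where $x'\in[-1,1]$ has the digits $x_N,x_{N+1},\dots$. The sequence $b^{(N)}$ is rational and eventually periodic. For large $t$, the function $S_t(b)$ is affine on each residue class modulo the period.

Expand $U^B$ on $Z_N$ as a sum over $s_i<t_i$. Split it into finitely many parts by specifying which of the $2B$ times are $\le N$ (call these early), and all order relations, including equalities, among the others. Let $n_1<\dots<n_p$, $p\ge0$, be the distinct values of the others, and put $n_0=N$. The numbers $k_e=\#\{i:t_i\ge n_e\}$ are fixed within a part and lie in $[1,B]$. Also,
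$$
 \sum_it_i=\sum_i\min(t_i,N)+\sum_ek_e(n_e-n_{e-1}).
$$
Prescribe the increments $y_e=S_{n_e}-S_{n_{e-1}}$. The conditions $S_{s_i}=S_{t_i}$ become Presburger conditions on $N$, the early times and the $y_e$. By \eqref{markov}, integration over $Z_N$ and summation over $n_1,\dots,n_p$ give
$$
 2^{-N}\la^{\sum_i\min(t_i,N)}\int_{-1}^1\widetilde G_{k_p}(y_p)\cdots\widetilde G_{k_1}(y_1)\bigl(b+2^{-N}(x'-2-b^{(N)})\bigr)^Adx',
$$
where $\widetilde G_k(y)=G_k(y)-\one[y=0]$.

Split further according to the value of $b^{(N)}$ and the signs ($+$, $0$ or $-$) of the $y_e$, and apply \eqref{green}. The integral over $[-1,b]$ becomes a finite $\K_{A,B}$-linear combination of series
$$
 \sum2^{-\nu N}\la^{\sum_i\min(t_i,N)}\prod_{e=1}^pc_{j_ek_e}^{|y_e|},\qquad1\le\nu\le A+1.
$$
Each series runs over a Presburger set of vectors $(N,\text{early times},|y_1|,\dots,|y_p|)$, and its exponents are linear in these coordinates. It converges, being bounded by
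$$
 \sum_N2^{-N}(N+1)^{2B}\prod_e(1-c_{j_ek_e})^{-1}.
$$
By \eqref{geom}, its sum belongs to $\K_{A,B}$. \qed

\subsection{Proof of Theorem \ref{T3}}

No non-empty product of distinct polynomials $r_{jk}^2$ is a square in $\CC(\la)$. Indeed, take a factor with the largest $k$. Its simple zero $2^{j/k}\exp(\pi\ii/k)$ can be a zero of $r_{j'k'}^2$ only if $k$ divides $k'$, which forces $k'=k$ and then $j'=j$. Hence $\K_{A,B}/\Q(\la)$ is a Galois extension of degree $2^{(A+1)B}$. Its group is abelian and is generated by the maps $\sigma_{jk}$, each changing the sign of one radical $r_{jk}$. We must show that only the identity fixes
$$
 M=\int_{-1}^1x^AU^Bdx.
$$

Each choice of branches at infinity embeds $\K_{A,B}$ in the field $\CC((\la^{-1}))$ of Laurent series, with
\begin{equation}\label{inf}
 r_{jk}=\pm\ii\,2^{-j}\la^k\bigl(1+O(\la^{-2k})\bigr),\qquad c_{jk}=\mp\ii+2^j\la^{-k}+O(\la^{-2k}).
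\end{equation}
For $F\in\K_{A,B}$, let $\deg F$ be the largest exponent of $\la$ that occurs in any of these expansions of $F$. Then $\deg$ is Galois invariant, $\deg(F+F')\le\max(\deg F,\deg F')$, and $\deg FF'\le\deg F+\deg F'$. We will use the following observation.

\medskip\noindent
$(*)$ \emph{Let $F=C\la^{-B}R+F'$, where $C\in\Q\setminus\{0\}$, $R$ is a product of integer powers of the $r_{jk}$, and $\deg F'<\deg(\la^{-B}R)$. Then every automorphism $\sigma$ fixing $F$ fixes $R$.}
\medskip

Indeed, otherwise $\sigma R=-R$, and $2C\la^{-B}R=\sigma F'-F'$ contradicts the inequality of degrees.

The difficulty in estimating \eqref{main} is that $1-\gamma_l$ may vanish at infinity. The next two lemmas control this. Call an edge $e$ of a diagram \emph{returning} if $h_{e-1}\in\{h_e,\dots,h_p\}$, and let $w$ be the sum of the levels of the returning edges.

\begin{lemma}\label{L3}
Every diagram has the following properties.
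\begin{enumerate}
\item[\rm(i)] The last edge $e(l)$ of a cut $C_l$ has a strictly smaller level than every other edge of $C_l$.
\item[\rm(ii)] $\sum_{l=1}^qk_{e(l)}\le\sum_{e=1}^pk_e-w$.
\item[\rm(iii)] All edges of level $B$ are returning. To each value $k$ taken by the levels one can assign a returning edge of level $\ge k$, with different edges for different $k$.
\item[\rm(iv)] If there is exactly one returning edge, then $p=1$. If there are exactly two, then the sequence of heights has one of the forms $aaa$, $aabb$, $abab$, $abba$, where $a\ne b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e=e(l)$. The points $e,\dots,p$ lie on one side of the cut and $e-1$ lies on the other. So $e-1$ is not one of the $\alpha_i$, since the corresponding $\beta_i\ge e$ would have the same height. Hence $e-1$ is one of the $\beta_i$, and $k_{e-1}>k_e$.

(ii) Fix $e$. The number of non-returning edges $\ge e$ is one less than the number of distinct values among $h_{e-1},\dots,h_p$. The number of cuts with $e(l)\ge e$ is the difference between the largest and the smallest of these values, so it is at least as large. For $e=1$ both numbers equal $q$. Therefore, after sorting, each $e(l)$ is no earlier than the corresponding non-returning edge. Since the levels do not increase, (ii) follows.

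(iii) If $k_e=B$, then $e-1$ is not one of the $\beta_i$. So it is one of the $\alpha_i$, and $e$ is returning. Next, let $\beta$ be the right end of the last edge of level $k$. It is one of the $\beta_i$, so some earlier point has the same height. Assign to $k$ the edge that starts at the last such point. This edge is returning and has level $\ge k$. It determines $\beta$ as the next point of the same height, so the assignment is injective.

(iv) There are $p-q$ returning edges. Every height occurs at least twice, so $p+1\ge2(q+1)$. Thus $p-q=1$ gives $(p,q)=(1,0)$, and $p-q=2$ gives $(p,q)=(2,0)$ or $(3,1)$.
\end{proof}

\begin{lemma}\label{L4}
For a term of \eqref{main}, put $\rho=\sum_{e=1}^pk_e(m_{e-1}-m_e)$. The degree of the term is at most $-B+\rho-w$. The inequality is strict if some cut has an odd number of edges.
\end{lemma}

\begin{proof}
The factor in front of the products has degree at most $-B$. By Lemma \ref{L1}, the product over the edges has degree at most $\rho-\sum_ek_e$. Put $k=k_{e(l)}$. By \eqref{inf} and Lemma \ref{L3}(i), on every branch
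$$
 \gamma_l=\zeta+\kappa\la^{-k}+O(\la^{-k-1}),\qquad\zeta^4=1,\quad\kappa\ne0,
$$
because exactly one edge contributes to $\kappa$. Hence $\deg(\gamma_l/(1-\gamma_l))\le k_{e(l)}$. If $C_l$ has an odd number of edges, then $\zeta=\pm\ii$ and this degree is $0<k_{e(l)}$. Now apply Lemma \ref{L3}(ii).
\end{proof}

Let $\sigma M=M$. The difference between $M$ and $\int_{-1}^1x^AW^Bdx$ involves only the radicals $r_{jk}$ with $k<B$. So, when applying $1-\sigma_{jB}$ to $M$, we may replace $M$ by the sum \eqref{main}.

\medskip\noindent
\emph{Step 1: $\sigma$ fixes every $r_{jB}$.} We always have $\rho\le AB$ and $w\ge B$. By Lemmas \ref{L3} and \ref{L4}, a term can reach the degree $AB-2B$ only if $p=1$, $m_0=A$ and $m_1=0$. There is only one diagram with $p=1$. Among these terms, $1-\sigma_{jB}$ annihilates those with $j_1\ne j$. The remaining one is
$$
 \frac{2\,A!}{1-2^{-A}\la^B}\cdot\frac{\psi_{A-j}(r_{jB})\chi_j(r_{jB})}{r_{jB}},
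$$
and it is odd in $r_{jB}$ because $A$ is even. By Lemma \ref{L1},
$$
 (1-\sigma_{jB})M=C\la^{-B}r_{jB}^{A-1}+\text{terms of lower degree},\qquad C\ne0.
$$
The group is abelian, so $\sigma$ fixes the left side. Since $A-1$ is odd, $(*)$ gives $\sigma r_{jB}=r_{jB}$.

\medskip\noindent
\emph{Step 2: $\sigma$ fixes every $r_{jk}$ with $k<B$.} Let $n\le A$ be the even number among $j$ and $j+1$, and put
$$
 D=(1-\sigma_{AB})(1-\sigma_{jk}),\qquad X=B(A-n)+kn-B-k.
$$
We claim that
\begin{equation}\label{claim}
 DM=C\la^{-B}r_{AB}^{A-n-1}r_{jk}^{n-1}+F',\qquad C\ne0,\quad\deg F'<X-B.
\end{equation}

Consider a term of \eqref{main} that is not annihilated by $D$ and has degree at least $X-B$. By Lemma \ref{L4}, $\rho-w\ge X$. The term has an edge with $(j_e,k_e)=(A,B)$, whence $j_0=m_0=j_1=A$. It also has an edge with $(j_e,k_e)=(j,k)$.

Let $k'$ be its largest level below $B$, so that $k'\ge k$. Let $m$ be the value of $m_e$ on the last edge of level $B$, and $m'$ its value on the last edge of level $>k$. Then $m\ge m'\ge j$, and
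\begin{equation}\label{rho}
 \rho\le B(A-m)+k'(m-m')+k(m'-m_p)\le B(A-m)+k'(m-j)+k(j-m_p).
\end{equation}
The right side is strictly decreasing in $m$.

\smallskip
\emph{Case (a): there is exactly one edge of level $B$.} Then some chord is $(0,1)$, so $h_0=h_1$. As $\varepsilon_1\ne0$, the number $m=m_1$ is even, and hence $m\ge n$. Since $n-j\le1$, inequality \eqref{rho} gives
$$
 \rho\le B(A-n)+kn+k'-k.
$$
If $k'>k$, then $w\ge B+k'+k$ by Lemma \ref{L3}(iii), and $\rho-w<X$, which is excluded. So $k'=k$. Now $w\ge B+k$, and $\rho-w\ge X$ forces $\rho-w=X$, $m=n$, $m_p=0$ and $w=B+k$. In particular, there are exactly two returning edges, and the heights have the form $aaa$ or $aabb$. The second form has a cut with one edge and is excluded by Lemma \ref{L4}.

Thus $p=2$ and $q=0$. Exactly $B-k$ chords equal $(0,1)$, and each of the others is $(0,2)$ or $(1,2)$. There are $2^k\binom Bk$ such diagrams, and each contributes the same term
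\begin{equation}\label{eight}
 -\frac{2\,A!}{1-2^{-A}\la^B}\cdot\frac{\chi_{A-n}(r_{AB})}{r_{AB}}\cdot\frac{\psi_{n-j}(r_{jk})\chi_j(r_{jk})}{r_{jk}}.
\end{equation}
It is odd in each of the two radicals, so $D$ multiplies it by $4$.

\smallskip
\emph{Case (b): there are at least two edges of level $B$.} Then $w\ge2B$, and \eqref{rho} gives
$$
 \rho-w\le B(A-j)+kj-2B=X-(B-k)(1+j-n).
$$
So $j$ is odd, $\rho-w=X$, $m=j$, $m_p=0$ and $w=2B$. There are exactly two returning edges and $p\ge3$. The forms $aabb$ and $abab$ have odd cuts, so the heights have the form $abba$.

The levels are therefore $B,B,k$, and $m_2=j_3=j$, $m_3=0$. Since $h_1=h_2$ and $\varepsilon_2\ne0$, the number $m_1$ is odd. Hence $j_2\le m_1<A$, and the factor of the second edge contains neither $r_{AB}$ nor $r_{jk}$. The factors of the first and third edges are odd polynomials of a radical divided by that radical, so they lie in $\Q(\la)$. Thus the term depends on $r_{AB}$ and $r_{jk}$ only through $\gamma/(1-\gamma)$, where $\gamma=c_{AB}c_{jk}$.

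The relations $2^{-j}\la^k=2c_{jk}/(1+c_{jk}^2)$ and $r_{jk}=(1-c_{jk}^2)/(1+c_{jk}^2)$, valid for all pairs of indices, give
$$
 1+\frac{2\gamma}{1-\gamma}=\frac{2^{-A}\la^B\,r_{jk}-2^{-j}\la^k\,r_{AB}}{2^{-A}\la^B-2^{-j}\la^k}.
$$
The right side is a sum of two expressions, each containing only one of the radicals, so $D$ annihilates it. Hence case (b) does not occur.

\smallskip
Only the terms \eqref{eight} remain, and Lemma \ref{L1} gives \eqref{claim}. The automorphism $\sigma$ fixes $DM$ and, by Step 1, it fixes $r_{AB}$. Since $n-1$ is odd, $(*)$ yields $\sigma r_{jk}=r_{jk}$.

\medskip
So $\sigma$ is the identity, and $\Q(\la,M)=\K_{A,B}$. The last assertion of the theorem holds because each extraction of a square root at most doubles the degree. \qed

\subsection{Proof of Theorem \ref{T4}}

Let $\E$ denote the mean over $[-1,1]^d$ and let $B=\deg P$. Put $\mu=1/(\la-1)$ and $W_d=U_d-\mu$. One step of the $d$-dimensional walk has the characteristic function $\phi(\theta)=\cos\theta^1\cdots\cos\theta^d$. Write each loop condition as a Fourier integral over the $d$-dimensional torus. Lemma \ref{L2} and \eqref{times} give, for $1\le n\le B$,
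\begin{equation}\label{four}
 \E W_d^n=\frac1{1-\la^n}\sum(-1)^{p-1}\Bigl\langle\prod_{e=1}^p\frac1{1-\la^{k_e}\phi(\Theta_e)}\Bigr\rangle,\qquad
 \Theta_e=\sum_{i:\ \alpha_i<e\le\beta_i}\theta_i.
\end{equation}
The sum is over the chord systems of order $n$, and $\langle\cdot\rangle$ is the mean over independent uniform points $\theta_1,\dots,\theta_n$ of the torus.

Formula \eqref{four} continues all these moments analytically to the sector $0<\arg\la<\pi/B$. Let $\la\to\infty$ along the ray $\arg\la=\delta=\pi/(2B)$. For real $u$ and $1\le k\le B$,
$$
 |1-\la^ku|\ge\sin\delta\cdot\max(1,|\la^ku|).
$$
In \eqref{four}, bound the factors with $e\ge2$ by a constant, and the first factor by a constant times $|\la^n\phi(\Theta_1)|^{-\eta}$, where $0<\eta<1$. The point $\Theta_1$ is a non-empty sum of the $\theta_i$, so it is uniform. Since $|\phi|^{-\eta}$ is integrable, we obtain
\begin{equation}\label{decay}
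 \E W_d^n=O(|\la|^{-n-n\eta})\qquad\text{for every }0<\eta<1.
\end{equation}

Expand $P(\mu+W_d)$ by Taylor's formula and note that $P^{(n)}(\mu)/P'(\mu)=O(|\la|^{n-1})$. Using \eqref{four} for $n=1$, and \eqref{decay} with $\eta=3/4$ for $n\ge2$, we find
$$
 H(\la):=\la(1-\la)\frac{\E P(U_d)-P(\mu)}{P'(\mu)}=\Bigl\langle\frac1{\la^{-1}-\phi}\Bigr\rangle+O(|\la|^{-1/2}).
$$
By \eqref{decay} with $n=1$, the function $H$ grows more slowly than any positive power of $|\la|$.

On the other hand, the imaginary part of $1/(\la^{-1}-\phi)$ is positive, and it is at least $|\la|\sin\delta/4$ where $|\phi|\le1/|\la|$. The normalized measure of $\{|\cos\theta^1|\le u\}$ is at least $\frac2\pi\min(1,u)$. Since $d\ge2$, we have $|\phi|\le|\cos\theta^1\cos\theta^2|$, and so
$$
 \operatorname{Im}\Bigl\langle\frac1{\la^{-1}-\phi}\Bigr\rangle\ge\frac{\sin\delta}{2\pi}\Bigl\langle\min\Bigl(|\la|,\frac1{|\cos\theta^2|}\Bigr)\Bigr\rangle\longrightarrow\infty.
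$$
Thus $|H|\to\infty$ more slowly than any power. A branch of an algebraic function has a Puiseux expansion at infinity and cannot behave in this way. Hence $H$ is transcendental, and so is $\E P(U_d)$. \qed

\section{Examples}\label{sec3}

For $A=0$ it is convenient to start from \eqref{pos}, where now $G_k(y)=g_kc_{0k}^{|y|}$ with $g_k=(1-\la^{2k})^{-1/2}$. For a word $\mathbf u=k_1\dots k_n$ of levels, put
$$
 g_{\mathbf u}=g_{k_1}\cdots g_{k_n},\qquad
 \vartheta_{\mathbf u}=\frac{1+c_{0k_1}\cdots c_{0k_n}}{1-c_{0k_1}\cdots c_{0k_n}},\qquad
 G_{\mathbf u}(y)=G_{k_1}(y)\cdots G_{k_n}(y).
$$
For $B\le3$ only two kinds of sums occur, and summation over the gaps evaluates both:
\begin{align*}
 [\mathbf u]&:=\sum_{y}G_{\mathbf u}(y)=g_{\mathbf u}\vartheta_{\mathbf u},\\
 [\mathbf u|\mathbf v|\mathbf w]&:=\sum_{y,y'}G_{\mathbf u}(y)G_{\mathbf v}(y')G_{\mathbf w}(y-y')
 =\frac{g_{\mathbf{uvw}}}2\bigl(\vartheta_{\mathbf{uv}}\vartheta_{\mathbf{uw}}+\vartheta_{\mathbf{uv}}\vartheta_{\mathbf{vw}}+\vartheta_{\mathbf{uw}}\vartheta_{\mathbf{vw}}-1\bigr).
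\end{align*}

Split a chord system into connected components, two chords being adjacent when they share a point. All points of a component carry the same value $y_e$. The \emph{type} of a component lists how many chords have their right end at each of its points. The numbers of connected systems with at most three labelled chords are as follows.
$$
\begin{array}{c|c|ccc|ccccccccc}
 \text{type}&01&02&011&002&03&003&012&021&0111&0021&0102&0012&0003\\\hline
 \text{number}&1&1&4&2&1&6&12&6&36&18&12&24&6
\end{array}
$$
An arbitrary system is obtained by interleaving the points of its components.

\subsection{The second moment}

The three connected types and the three interleavings of two single chords give
$$
 (1-\la^2)\int_0^1W^2dx=g_2-4g_2g_1-2g_2^2+2\bigl(g_2g_1[1]+[221]+g_2[21]\bigr).
$$
Here
$$
 [1]=\frac1{1-\la},\qquad[21]=\frac{g_1-\la g_2}{1-\la},\qquad
 \vartheta_{221}=\frac{r_{01}r_{02}+1+\la}{r_{01}+(1+\la)r_{02}}.
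$$
After substitution,
$$
 (1-\la^2)\int_0^1W^2dx=\frac1{\sqrt{1-\la^4}}+\frac{4\la}{(1-\la)^2\bigl(1+(1+\la)\sqrt{1+\la^2}\bigr)}.
$$
Together with $\int_0^1Wdx=g_1/(1-\la)$, this reproduces the formula for $\int_0^1U^2dx$ obtained by residues in \cite{K1}.

\subsection{The third moment}

We have $(1-\la^3)\int_0^1W^3dx=\Sigma_1+\Sigma_2+\Sigma_3$, where $\Sigma_\nu$ collects the systems with $\nu$ components. The table gives
$$
 \Sigma_1=g_3\bigl(1-6g_3-12g_2-6g_1+36g_2g_1+18g_3g_1+12g_2^2+24g_3g_2+6g_3^2\bigr).
$$
Interleaving a single chord with a component of type $02$, $011$ or $002$ gives
\begin{align*}
 \Sigma_2={}&3\bigl(g_3g_1[1]+g_3g_2[2]+g_3[31]+g_3[32]+[331]+[332]\bigr)\\
 &-12\bigl(g_3g_2g_1([1]+[2])+g_3g_2([21]+[31])+g_3g_1[32]\\
 &\qquad\quad+g_3[221]+g_3[321]+g_2[331]+g_1[332]+[3321]\bigr)\\
 &-6\bigl(g_3^2g_1[1]+g_3g_2^2[2]+g_3^2([31]+[32])+g_3g_2[32]\\
 &\qquad\quad+2g_3[331]+(g_3+g_2)[332]+[3332]\bigr).
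\end{align*}
The fifteen matchings of six points give
\begin{align*}
 \Sigma_3=6\bigl(&g_3g_2g_1[1][2]+g_3[2][221]+g_3g_2[2][21]+g_1[1][332]+g_3g_1[1][32]+g_3[31][32]\\
 &+[33|2|21]+g_2[33|2|1]+g_3[3|2|21]+g_3g_2[3|2|1]\\
 &+2[32|31|3]+[32|33|1]+[3|332|1]+g_3[31|3|2]\bigr).
\end{align*}
Finally,
$$
 \int_0^1U^3dx=\frac{\Sigma_1+\Sigma_2+\Sigma_3}{1-\la^3}-\frac3{1-\la}\int_0^1W^2dx+\frac{3g_1-1}{(1-\la)^3}.
$$
By Theorem \ref{T3}, this function has degree $8$ over $\Q(\la)$.

\section{Perspectives}\label{sec4}

The rationality of the limits in Theorem \ref{T1} cannot be dropped. Each Taylor coefficient of $U(x)^B$ in $\la$ is an integer-valued step function of $x$ with dyadic jumps. At an irrational point $b$ these coefficients do not all vanish, since two consecutive digits of $b$ differ. Hence $\int_0^bU^Bdx$ has an irrational Taylor coefficient, whereas the elements of every $\K_{A,B}$ have rational Laurent coefficients at $\la=0$. We do not know whether this integral is transcendental over $\CC(\la)$ for every irrational $b$.

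Theorem \ref{T3} concerns $[-1,1]$, or equivalently $[0,1]$, and even $A$. For other rational intervals, and for odd $A$ on $[0,1]$, we have proved only that the degree divides $2^{(A+1)B}$.

The number of terms in \eqref{main0} grows rapidly with $B$. For the function counting returns to the origin, the moments are Hessenberg determinants \cite{K2}, and it would be useful to compress \eqref{main0} in a similar way. For $d\ge2$, Theorem \ref{T4} excludes algebraic formulas, and it remains to identify the special functions that express the integrals \eqref{four}.

\end{document}
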